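\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.05in]{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
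\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\dist}{dist}

\title[Inverse-weight Ricci flow on graphs with cycles]
{Breathers and Universality of Inverse-weight Lin--Lu--Yau Ricci Flow on Finite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the inverse-weight Lin--Lu--Yau Ricci flow need not converge on a finite
graph with cycles. There are graphs of maximum degree $23$ and arbitrarily large girth
on which the normalized flow, started from the uniform metric or from any metric within
a prescribed factor of it, approaches a nonconstant periodic solution without surgery.
More generally, every smooth vector field on a closed manifold is realized on an
attracting manifold of metrics, up to an arbitrarily small $C^r$ error and a constant
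change of time. In particular, the flow has chaotic attractors.
\end{abstract}

\maketitle

\section{Introduction}

Ollivier defined the Ricci curvature of a Markov chain by optimal transport and
suggested deforming the metric by this curvature \cite{Ollivier}. A discrete-time
version of this deformation is used to detect communities in networks \cite{NLLG}.
Bai, Lin, Lu, Wang, and Yau \cite{BLLWY} constructed the continuous flow for the
curvature of Lin, Lu, and Yau \cite{LLY}, with a random walk that depends on the edge
lengths. They asked whether the flow has a limit, and whether the limit has constant
curvature. Their algorithm allows for the possibility of a chaotic solution, and in
that event it calls for a small perturbation of the initial metric.

The known results point toward convergence. For a random walk that is held fixed, Li
and M\"unch proved that the discrete-time flow with surgery converges to constant
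curvature on every finite graph \cite{LiMunch}; see \cite{BaiLiuLai} for the continuous
flow on trees. For a transportation distance that is held fixed, Lin and Liu obtained a
convergence criterion on graphs of girth at least six \cite{LinLiu}. In the
inverse-weight model the walk and the distance evolve together. Its study on trees was
taken up in \cite{BHLL}. Bai and Hua \cite{BaiHua} then proved that on a tree it is
the gradient flow of a convex function, that the curvatures converge to values
determined by the tree, and that convergence of the normalized metric does not depend
on the initial metric. They left open what happens in the presence of cycles. We prove
that all three conclusions fail there, and that the flow can reproduce any structurally
stable dynamics.

Let $G=(V,E)$ be a finite connected simple graph with degrees $d_x$. A \emph{metric} is
a vector $w\in(0,\infty)^E$ of edge lengths, and $d_w$ denotes its path distance. We
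call $w$ \emph{strict} if each edge is the unique shortest path between its endpoints.
This is an open condition. Put
\[
 D_x:=\sum_{e\ni x}\frac1{w_e},\qquad
 p_{xz}:=\frac1{w_{xz}D_x},\qquad
 m_x^\alpha:=\alpha\delta_x+(1-\alpha)\sum_{z\sim x}p_{xz}\delta_z .
\]
With $W_1$ the Wasserstein distance for $d_w$, the curvature of a strict metric at
$e=xy$ is
\[
 \kappa_e(w):=\lim_{\alpha\uparrow1}
 \frac{1-W_1(m_x^\alpha,m_y^\alpha)/w_e}{1-\alpha}.
\]
It is invariant under rescaling of $w$. The Ricci flow is $\dot w_e=-\kappa_ew_e$.
Division by the total length turns it into the normalized flow
\begin{equation}\label{eq:normalized}
 \dot w_e=-w_e\Bigl(\kappa_e-\sum_{f\in E}w_f\kappa_f\Bigr),
 \qquad \sum_{e\in E}w_e=1.
\end{equation}
The equilibria of \eqref{eq:normalized} are the \emph{Einstein metrics}, for which all
edges have the same curvature. A \emph{breather} is a nonconstant periodic solution of
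\eqref{eq:normalized}.

\subsection*{Main results}

Let $\cM(G)$ be the set of strict metrics of total length one. For $\Lambda\ge1$, let
$\cM_\Lambda(G)$ be the set of metrics of total length one with
$\max_ew_e\le\Lambda\min_ew_e$. It contains the uniform metric.

\begin{theorem}\label{thm:breather}
Let $g,\Lambda\ge1$. There are a finite connected graph $G$, of maximum degree $23$ and
girth at least $g$, and a breather $w^\circ$ on $G$ with an asymptotically stable orbit,
such that the following holds. Every solution of \eqref{eq:normalized} starting in
$\cM_\Lambda(G)$ stays in a compact subset of $\cM(G)$ for all $t\ge0$, and for some
$t_0\in\R$,
\[
 \norm{w(t)-w^\circ(t+t_0)}\longrightarrow0
\]
exponentially fast. Neither $w(t)$ nor the curvature vector $\kappa(w(t))$ converges.
\end{theorem}

The surgery of \cite{BLLWY} deletes an edge that ceases to be a shortest path and
contracts an edge whose length falls below a threshold. Neither operation occurs along
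these solutions if the threshold is small enough. Thus the convergence question of
\cite{BLLWY} has a negative answer, which is not changed by perturbing the initial
metric. Moreover, no scale-invariant functional on $G$ is strictly monotone along all
non-Einstein solutions. Perelman's entropy and no-breather theorems \cite{Perelman}
therefore have no general counterpart for this flow.

Theorem~\ref{thm:breather} is the one-dimensional case of the next result. We write
$\phi^Y_t$ for the flow of a vector field $Y$.

\begin{theorem}\label{thm:universal}
Let $X$ be a smooth vector field on a closed manifold $M$. Let $r\ge1$ be an integer,
let $g,\Lambda\ge1$, and let $\varepsilon>0$. There are a finite connected graph $G$ of
maximum degree $23$ and girth at least $g$, a $C^r$ embedding $\iota:M\to\cM(G)$, a
vector field $Y$ on $M$ with $\norm{Y-X}_{C^r}<\varepsilon$, and a constant $\tau>0$
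with the following properties.
\begin{enumerate}[(i)]
\item For each $q\in M$, the curve $t\mapsto\iota(\phi^Y_{\tau t}(q))$ solves
\eqref{eq:normalized}.
\item There is an open set $\cU\subseteq\cM(G)$ containing $\iota(M)$ and
$\cM_\Lambda(G)$ such that every solution starting in $\cU$ stays in a compact subset
of $\cM(G)$ and is exponentially asymptotic to one of the solutions in \textup{(i)}.
\item On $\iota(M)$ one has $|\kappa_e+\frac14|<\varepsilon$ for every edge $e$.
\item The map $\iota$ sends hyperbolic attracting equilibria and periodic orbits of $Y$
to hyperbolic attracting equilibria and periodic orbits of \eqref{eq:normalized}.
\end{enumerate}
\end{theorem}

So bounded degree, large girth, and almost constant negative curvature, even taken
together, exclude no behavior that survives small perturbations of a vector field. We
record two instances.

\begin{corollary}\label{cor:chaos}
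Let $g,\Lambda,m\ge1$. Each of the following occurs on some graph $G$ of maximum degree
$23$ and girth at least $g$.
\begin{enumerate}[(a)]
\item An open set containing $\cM_\Lambda(G)$ is attracted to a three-dimensional
manifold of metrics on which \eqref{eq:normalized} is a transitive Anosov flow. In
particular, the flow has positive topological entropy and infinitely many periodic
orbits.
\item There are at least $m$ asymptotically stable Einstein metrics and at least $m$
asymptotically stable nonconstant periodic orbits.
\end{enumerate}
\end{corollary}

For $\frac12\le\alpha<1$, the Ollivier curvature with idleness $\alpha$ equals
$(1-\alpha)\kappa$ \cite[Theorem~1.1]{LiuYang}. The same dynamics therefore occurs for
the corresponding Ollivier flows. Nonconvergence also persists in discrete time, which
shows that the theorem of Li and M\"unch depends on keeping the random walk fixed.

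\begin{corollary}\label{cor:discrete}
Let $G$ and $\Lambda$ be as in Theorem~\ref{thm:breather}. For all sufficiently small
$h>0$, the normalized iterates of $w_e\mapsto(1-h\kappa_e(w))w_e$ starting at any point
of $\cM_\Lambda(G)$ remain strict and do not converge.
\end{corollary}

The construction starts from two observations in \cite{BaiHua}: where the tree formula
for the curvature holds, the flow is a diffusion, and this diffusion does not cross
vertices of degree two. We take large expanders and separate them by such vertices.
Each of them relaxes quickly to a fixed shape, while their relative scales remain free.
The scales are then coupled through long cycles, each carrying three spokes that meet
at a center. The spokes are the only edges on which the tree formula fails. If they
cut the cycle into arcs of nearly equal lengths $\ell_1,\ell_2,\ell_3$, then the spoke
opposite to the first arc settles near the length
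\[
 \frac85\cdot\frac{\ell_2\ell_3}{\ell_1+\ell_2+\ell_3}.
\]
This expression increases with $\ell_2$ and decreases with $\ell_1$. One scale can
therefore either promote or inhibit the growth of another, and sums of such
interactions approximate every vector field.

Realizing arbitrary vector fields on invariant manifolds is an established strategy. It
was used by Smale for competing species \cite{Smale} and by Pol\'a\v cik and Vakulenko
for parabolic and dissipative systems \cite{Polacik,Vakulenko}; see also \cite{Tao}. The
reduction to slow variables follows Fenichel \cite{Fenichel79}, in a form whose
constants do not depend on the number of edges.

Section~\ref{sec:setup} recalls the curvature formulas. Section~\ref{sec:spokes}
analyzes the three spokes and proves the approximation result.
Section~\ref{sec:graphs} builds the graphs and computes their curvature, and
Section~\ref{sec:reduction} reduces the flow to the scales of the expanders.
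Section~\ref{sec:longtime} treats initial metrics in $\cM_\Lambda(G)$ and proves the
results stated above.

\section{The inverse-weight model on a graph with cycles}\label{sec:setup}

Norms without a subscript are Euclidean, and $w(\gamma)$ is the length of a path
$\gamma$. For $f:V\to\R$ put
\[
 \Delta f(x):=\sum_{z\sim x}p_{xz}\bigl(f(z)-f(x)\bigr)
 =\frac1{D_x}\sum_{z\sim x}\frac{f(z)-f(x)}{w_{xz}}.
\]
We say that $f$ is a \emph{test function} for the oriented edge $xy$ if it is
$1$-Lipschitz for $d_w$ and $f(y)-f(x)=w_{xy}$. The following formula is due to M\"unch
and Wojciechowski \cite[Theorem~2.1]{MW}. For weighted distances, and for the Lipschitz
dependence on $w$, see \cite{BLLWY} or \cite[Sections~2 and~3]{LiuYang}.

\begin{proposition}\label{prop:dual}
For a strict metric and an edge $xy$,
\[
 -\kappa_{xy}w_{xy}=\max\{\Delta f(y)-\Delta f(x):f\text{ is a test function for }xy\}.
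\]
The curvature is a locally Lipschitz function of $w$.
\end{proposition}

Solutions of the flow are therefore unique and depend continuously on their initial
values as long as they remain strict. A $1$-Lipschitz function on a subset of $V$
extends to $V$, so a test function need only be specified on a set containing $x$, $y$,
and their neighbors. Every test function satisfies
\begin{equation}\label{eq:trivial}
 -\Delta f(x)\le\frac{d_x-2}{D_x},\qquad \Delta f(y)\le\frac{d_y-2}{D_y}.
\end{equation}
The tree formula of \cite{BHLL} has the following local version.

\begin{lemma}\label{lem:tree}
Let $w$ be strict and let $xy$ lie in no triangle. Suppose that every path of the form
$zxy$, $xyz'$, or $zxyz'$ is a shortest path. Then
\begin{equation}\label{eq:tree}
 -\kappa_{xy}w_{xy}=\frac{d_x-2}{D_x}+\frac{d_y-2}{D_y}.
\end{equation}
\end{lemma}

\begin{proof}
Let $f=-d_w(x,\cdot)$ at $x$ and at its neighbors other than $y$. Let
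$f=w_{xy}+d_w(y,\cdot)$ at $y$ and at its neighbors other than $x$. The function $f$ is
$1$-Lipschitz on each of these two sets. By hypothesis, its increment from a point of
the first set to a point of the second equals their distance. Hence $f$ is a test
function, and it gives equality in \eqref{eq:trivial}.
\end{proof}

\section{The spoke equation and its loads}\label{sec:spokes}

This section concerns the limiting equations that will appear in
Sections~\ref{sec:reduction} and~\ref{sec:longtime}.

\subsection{The spoke equation}

Let $\ell\in(0,\infty)^3$ and $P=\ell_1+\ell_2+\ell_3$. Whenever
$\{j,k,m\}=\{1,2,3\}$, we write $\ell_{jk}:=\ell_m$. On $(0,\infty)^3$ consider the
system
\begin{equation}\label{eq:spoke}
 \dot s_k=\Theta_k(s,\ell):=\sum_{j\ne k}p_j(s)\min\{s_j+s_k,\ell_{jk}\}-\frac54s_k,
 \qquad p_j(s):=\frac{s_j^{-1}}{s_1^{-1}+s_2^{-1}+s_3^{-1}},
\end{equation}
and put
\begin{equation}\label{eq:sstar}
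 s_k^*(\ell):=\frac85\cdot\frac{\ell_j\ell_m}{P}.
\end{equation}

\begin{lemma}\label{lem:spoke}
There is an absolute constant $\theta\in(0,\frac1{10}]$ such that the following
statements hold whenever $\max_k\ell_k\le(1+\theta)\min_k\ell_k$.
\begin{enumerate}[(i)]
\item The point $s^*=s^*(\ell)$ is an equilibrium of \eqref{eq:spoke}, and
\[
 p_k(s^*)>\tfrac14,\qquad s_k^*<\min_j\ell_j,\qquad s_j^*+s_k^*>\ell_{jk}.
\]
\item In the coordinates $\zeta_k=\log(s_k/s_k^*)$, the linearization $\mathcal A$ of
\eqref{eq:spoke} at $s^*$ satisfies
$\ip{\mathcal A\zeta}{\zeta}\le-\frac14\norm{\zeta}^2$.
\item The only solution that is defined for all $t\le0$ and stays in a compact subset
of $(0,\infty)^3$ is the constant $s^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
By homogeneity we may assume $\ell\in[1,1+\theta]^3$. Then
$\frac14<\ell_k/P<\frac38$. Formula \eqref{eq:sstar} gives $p_k(s^*)=\ell_k/P$,
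$s_k^*<\frac35\ell_j<1$, and
\[
 s_j^*+s_k^*=\frac85\,\ell_m\Bigl(1-\frac{\ell_m}P\Bigr)>\ell_m.
\]
Near $s^*$ the system therefore reads
\[
 \dot\zeta_k=\sum_{j\ne k}\frac{p_j(s)\ell_{jk}}{s_k}-\frac54.
\]
At $s^*$ each of the two summands equals $\frac58$. This proves (i).

Write $p=p(s^*)$. The differential of $\log p_j(s)$ at $s^*$ is $\ip p\zeta-\zeta_j$,
so
\[
 (\mathcal A\zeta)_k=\tfrac58\bigl(2\ip p\zeta-\ip\one\zeta-\zeta_k\bigr),
 \qquad
 \ip{\mathcal A\zeta}\zeta\le\tfrac58\bigl(\ip p\zeta^2-\norm\zeta^2\bigr).
\]
Since $\norm p^2\le\max_kp_k<\frac12$, we obtain (ii). Consequently $\norm\zeta$ decays
exponentially on a ball $\norm\zeta\le\rho_0$, with $\rho_0>0$ independent of
$\ell\in[1,\frac{11}{10}]^3$.

For (iii), we first show that every solution enters the box
$[\frac1{10},\frac9{10}]^3$. Since
$-\frac54s_k\le\dot s_k\le\frac{11}{10}-\frac54s_k$, solutions exist for all positive
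times and eventually satisfy $\max_ks_k\le\frac9{10}$. From then on, if the smallest
coordinate $s_k$ is at most $\frac1{10}$, we have $s_j+s_k\le\ell_{jk}$ for both
$j\ne k$. Using $p_js_j=p_ks_k$ and $p_k\ge\frac13$, we get
\begin{equation}\label{eq:growth}
 \dot s_k=\sum_{j\ne k}p_j(s_j+s_k)-\frac54s_k
 =\Bigl(p_k-\frac14\Bigr)s_k\ge\frac{s_k}{12}.
\end{equation}
Thus the solution enters the box and stays there.

Suppose now that $\ell=\one$. Because $p_2/s_1=p_1/s_2$,
\[
 \frac d{dt}\log\frac{s_1}{s_2}
 =p_3\left(\frac{\min\{s_1+s_3,1\}}{s_1}-\frac{\min\{s_2+s_3,1\}}{s_2}\right).
\]
The function $a\mapsto\min\{a+s_3,1\}/a$ is strictly decreasing. Hence
$|\log(s_1/s_2)|$ decreases strictly unless it vanishes, and the same is true for the
other two ratios. Every omega-limit set is thus a compact invariant subset of the
diagonal. On the diagonal the equation is $\dot a=\frac23\min\{2a,1\}-\frac54a$, whose
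right-hand side has the sign of $\frac8{15}-a$. Therefore all solutions converge to
$s^*(\one)$. By compactness, there is a time at which the whole box has been carried
into the ball $\norm\zeta<\rho_0/2$.

If $\theta$ is small, continuous dependence shows that at the same time the box has
been carried into $\norm\zeta<\rho_0$ for every $\ell\in[1,1+\theta]^3$. Then
$s^*(\ell)$ is globally asymptotically stable. It attracts compact sets uniformly, and
(iii) follows.
\end{proof}

We fix this $\theta$, and call a triple \emph{balanced} if it satisfies the hypothesis
of Lemma~\ref{lem:spoke}.

\subsection{Prescribing the loads}

Fix $n\ge1$. The indices $0,1,\ldots,n$ will be called \emph{colors}. For $u\in\R^n$
put
\[
 R(u)=(R_0,R_1,\ldots,R_n):=(1,e^{u_1},\ldots,e^{u_n}).
\]

\begin{definition}\label{def:scheme}
A \emph{wheel type} consists of three colors $(i_1,i_2,i_3)$ and three nonzero linear
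forms $\ell_k(R)=\sum_{i=0}^na_{ki}R_i$ with $a_{ki}\ge0$. A \emph{scheme} is a finite
list of wheel types together with a number $\mu\ge1$. Its \emph{loads}
$J_0,\ldots,J_n$ and its \emph{drift} $\widehat F=(\widehat F_1,\ldots,\widehat F_n)$
are
\[
 J_i(u):=\sum_{\text{types}}\ \sum_{k:\,i_k=i}\frac{R_i(u)}{s_k^*(\ell(R(u)))},
 \qquad
 \widehat F_i:=\frac{J_0}\mu-J_i .
\]
The scheme is \emph{admissible} on $K\subset\R^n$ if all its triples $\ell(R(u))$ are
balanced for $u\in K$, and if it contains a type with colors $(i,0,0)$ for each
$i\ge1$.
\end{definition}

\begin{proposition}\label{prop:density}
Let $K\subset\R^n$ be a closed ball and let $r\ge1$. Every smooth vector field $F$ on
$\R^n$ can be approximated in $C^r(K)$ by drifts of schemes that are admissible on $K$.
\end{proposition}

\begin{proof}
Fix $i\ge1$. A type with colors $(i,0,0)$ affects only $J_0$ and $J_i$, and its
contribution to $J_i$ is
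\[
 f_\ell=\frac58\,R_i\,\frac{\ell_1+\ell_2+\ell_3}{\ell_2\ell_3}.
\]
Let $\mathcal C$ be the closure in $C^r(K)$ of the set of finite sums
$b+\sum_\nu f_{\ell^\nu}$, where $b\in\R$ and each $\ell^\nu$ is balanced on $K$. Since
$f_{\ell/a}=af_\ell$ for $a>0$, the set $\mathcal C$ is a convex cone. Thus
$\mathcal W:=\mathcal C\cap(-\mathcal C)$ is a closed linear subspace containing the
constants.

The functions $\xi_j=R_j/R_i$, $j\ne i$, define a diffeomorphism of $\R^n$ onto
$(0,\infty)^n$. Let $z=\sum_{j\ne i}a_j\xi_j$ with $a_j\ge0$. For $\alpha\in\{1,3\}$
and small $t>0$, the linear forms
\[
 \ell_1=R_i(1+\alpha tz),\qquad \ell_2=R_i(1+tz),\qquad \ell_3=R_i
\]
are balanced on $K$, and
\begin{equation}\label{eq:signs}
 \frac85f_\ell=3+(\alpha-2)\frac{tz}{1+tz}.
\end{equation}
The two values of $\alpha$ give opposite signs. Hence $z/(1+tz)\in\mathcal W$ for all
small $t>0$. We now differentiate in the parameters, as in the approximation theory of
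neural networks \cite{LLPS}. The derivatives at $t=0$ show that $z^m\in\mathcal W$ for
every $m\ge1$. This holds for all nonnegative $(a_j)$, so every monomial in the $\xi_j$
lies in $\mathcal W$. By polynomial approximation, $\mathcal W$ contains the
restriction of every smooth function on $\R^n$.

Let $\delta>0$. For each $i\ge1$ we can thus choose types with colors $(i,0,0)$ and a
constant $b_i$ such that $\norm{J_i-(b_i-F_i)}_{C^r(K)}<\delta$. One more type with
these colors and with $\ell_1=\ell_2=\ell_3=aR_i$ adds any desired positive constant to
$J_i$. We use it to make all the $b_i$ equal to one number $b>0$.

Let $J_0'$ be the load of color $0$ produced so far, and choose $\mu\ge1$ with
$\norm{J_0'}_{C^r(K)}<\mu\delta$. Finally, add a type with colors $(0,0,0)$ and
$\ell_1=\ell_2=\ell_3=aR_0$, where $a$ is chosen so that $J_0=J_0'+\mu b$. The scheme
is admissible on $K$, and
\[
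 \widehat F_i-F_i=\frac{J_0'}\mu+(b-F_i-J_i)
\]
has norm less than $2\delta$.
\end{proof}

\section{The graphs and their curvature}\label{sec:graphs}

Fix a scheme that is admissible on some ball, and let $Q$ be its number of wheel types.
We associate with it a graph $G_L$ for each large integer $L$. From now on, constants
and $O(\cdot)$ terms may depend on the scheme and on other fixed data, but not on $L$.
The symbol $o(1)$ refers to $L\to\infty$.

\subsection{Construction}

For an odd prime $q$, let $\Gamma_q$ be the Cayley graph of
$\mathrm{SL}_2(\mathbb F_q)$ with generators
$\left(\begin{smallmatrix}1&\pm2\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\\pm2&1\end{smallmatrix}\right)$. It is connected and
$4$-regular, it has $q(q^2-1)$ vertices, and its girth tends to infinity with $q$
\cite{Margulis}. These graphs are expanders by Selberg's theorem; see \cite{Lubotzky}
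or \cite[Theorem~1]{BG}. That is, there is $\lambda_0>0$ independent of $q$ such that
every function $f$ on the vertices satisfies
\begin{equation}\label{eq:expander}
 \sum_{xz\in E(\Gamma_q)}\bigl(f(x)-f(z)\bigr)^2
 \ge\lambda_0\min_{a\in\R}\sum_x\bigl(f(x)-a\bigr)^2.
\end{equation}

The graph $G_L$ is built in three steps.

\emph{Cores.} Take disjoint copies $H_1,\ldots,H_n$ of $\Gamma_q$ and a copy $H_0$ of
$\Gamma_{q'}$, and put $N=|V(\Gamma_q)|$. The primes depend on $L$. They are taken so
large that both graphs have girth at least $L^2$ and the selection in the next step is
possible. By the prime number theorem, we can also arrange that $|V(H_0)|/N\to\mu$.
Note that $N\ge L^2$.

\emph{Wheels.} For each wheel type, select a cyclically ordered list of core vertices.
It contains three \emph{terminals} $x_1,x_2,x_3$ with $x_k\in H_{i_k}$. Between the two
terminals other than $x_k$, it contains $\lfloor La_{ki}/2\rfloor$ vertices of $H_i$
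for each color $i$, in any order. We require all selected vertices, over all types, to
be distinct, and any two in the same core to be at least $L^2$ edges apart there. A
greedy selection achieves this when the cores are large. Join consecutive vertices of
the list by a path of two new edges through a new vertex. The resulting cycle is the
\emph{rim}, and the terminals divide it into three \emph{arcs}. Add a new vertex $o$
and three \emph{spokes} $ox_1,ox_2,ox_3$. The rim and the spokes form a \emph{wheel};
see Figure~\ref{fig:wheel}.

\emph{Leaves.} Attach $16$ leaves to each terminal, $12$ to each other selected vertex,
and $6$ to each remaining core vertex.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw (0,0) circle (1.6);
\foreach \a in {0,30,...,330}
  {\fill (\a:1.6) circle (1.8pt); \draw[densely dotted] (\a:1.6)--(\a:2.0);}
\foreach \a in {15,45,...,345} {\draw[fill=white] (\a:1.6) circle (1.5pt);}
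\foreach \a/\n in {90/1,210/2,330/3}
  {\draw[line width=1.1pt] (0,0)--(\a:1.6); \node at (\a:2.3) {$x_{\n}$};}
\foreach \a/\n in {270/1,30/2,150/3} {\node at (\a:1.1) {$L\ell_{\n}$};}
\draw[fill=white] (0,0) circle (2pt);
\node at (0,-0.3) {$o$};
\end{tikzpicture}
\caption{A wheel. The black vertices lie in the cores, and the dotted segments stand
for their core edges and leaves. The white rim vertices have degree two.}
\label{fig:wheel}
\end{figure}

The types with colors $(i,0,0)$ make $G_L$ connected. Its maximum degree is $23$,
attained at the terminals. Different wheels are disjoint, and the following property
holds.
\begin{itemize}
\item[$(*)$] A cycle that is not contained in a wheel has at least $L^2$ core edges.
So does a path that joins two vertices of a wheel and is not contained in that wheel.
\end{itemize}
Indeed, such a cycle or path either is a cycle of a core or contains a path of core
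edges between two distinct selected vertices. A cycle in a wheel contains an arc, and
the number of edges of an arc is comparable to $L$. Hence the girth of $G_L$ tends to
infinity.

Edges other than spokes are called \emph{short}. Each short edge meets exactly one
core. Let $E_i$ be the set of short edges meeting $H_i$, so that
\begin{equation}\label{eq:sizes}
 |E_i|=8|V(H_i)|+O(L).
\end{equation}
Put $\omega_e=2$ for core edges, $\omega_e=1$ for rim edges, and $\omega_e=\frac15$ for
leaf edges. For short edges we use the coordinates
\[
 y_e:=\log(w_e/\omega_e).
\]
In a given wheel, $w_k$ denotes the length of $ox_k$, and $L\widehat\ell_k$ denotes the
length of the arc opposite to $x_k$. If $w_e=\omega_eR_i$ on each $E_i$, with $R$
bounded, then
\begin{equation}\label{eq:arcs}
 \widehat\ell_k=\ell_k(R)+O(L^{-1}).
\end{equation}

\subsection{Shortest paths and curvature}

For $A\ge1$, let $\Omega_A$ be the compact set of metrics, of arbitrary total length,
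that satisfy
\begin{equation}\label{eq:Omega}
 \norm y_\infty\le A,\qquad \tfrac12\le w_k\le L^{3/2},\qquad
 w_j-w_k\le w(\gamma)-L^{1/2}.
\end{equation}
The last two conditions are imposed in every wheel, for all $j\ne k$, and for both rim
paths $\gamma$ from $x_j$ to $x_k$.

\begin{proposition}\label{prop:curvature}
Fix $A$. For all large $L$, every $w\in\Omega_A$ is strict and satisfies
\eqref{eq:tree} on every short edge. In each wheel,
\begin{equation}\label{eq:distance}
 d_w(x_j,x_k)=\min\bigl\{w_j+w_k,\ L\widehat\ell_{jk},\
 L(\widehat\ell_j+\widehat\ell_k)\bigr\}\qquad(j\ne k),
\end{equation}
and
\begin{equation}\label{eq:spokecurvature}
 -\kappa_{ox_k}w_k=\sum_{j=1}^3p_{ox_j}d_w(x_j,x_k)-w_k+\frac{b_k}{D_{x_k}},
 \qquad 17\le b_k\le21.
\end{equation}
Moreover, $b_k=17$ if the arcs are shortest paths and
$p_{x_kz}\le\frac14\le p_{ox_j}$ for all $j$ and both rim neighbors $z$ of $x_k$.
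\end{proposition}

\begin{proof}
Let $\gamma_0$ be a path with at most three edges, at most one of which is a spoke. We
claim that it is the unique shortest path between its ends. Otherwise there is a cycle
formed by a subpath $\gamma_1$ of $\gamma_0$ and a path $\gamma_2$ with
$w(\gamma_2)\le w(\gamma_1)$. This cycle has length $O(L^{3/2})$, so it lies in a wheel
by $(*)$. It then contains an arc, and so $\gamma_1$ cannot consist of short edges
only. Thus $\gamma_1$ consists of a spoke $ox_j$ and at most two short edges, while the
cycle consists of $ox_j$, another spoke $ox_k$, and a rim path $\gamma$. By
\eqref{eq:Omega},
\[
 w(\gamma_2)-w(\gamma_1)\ge w_k+w(\gamma)-w_j-O(1)>0,
\]
a contradiction. The claim shows that $w$ is strict. No short edge joins two
terminals, so it also shows that Lemma~\ref{lem:tree} applies to every short edge.

Two vertices of a wheel are at distance $O(L^{3/2})$. By $(*)$, shortest paths between
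them stay in the wheel. Together with strictness, this gives \eqref{eq:distance}. Next
let $z$ be one of the $20$ neighbors of $x_k$ outside the wheel. By $(*)$ again, a
shortest path from $z$ to a vertex $z'$ of the wheel passes through $x_k$. Thus
\[
 d_w(z,z')=d_w(z,x_k)+d_w(x_k,z').
\]
The function equal to $d_w(x_k,\cdot)$ on the wheel and to $-d_w(x_k,\cdot)$ at these
$20$ neighbors is therefore a test function for $x_ko$. It has
$-\Delta f(x_k)=(20-3)/D_{x_k}$, which proves $b_k\ge17$.

Now let $f$ be any test function for $x_ko$ with $f(x_k)=0$. Then
\[
 \Delta f(o)=\sum_jp_{ox_j}f(x_j)-w_k,\qquad f(x_j)\le d_w(x_j,x_k),
\]
and \eqref{eq:trivial} gives $b_k\le21$. For the last assertion, let $z_j$ be the
neighbor of $x_k$ on the arc leading to $x_j$. Since that arc is a shortest path,
$d_w(x_j,z_j)=d_w(x_j,x_k)-w_{x_kz_j}$. Hence
\begin{align*}
 p_{ox_j}f(x_j)-p_{x_kz_j}f(z_j)
 &=(p_{ox_j}-p_{x_kz_j})f(x_j)+p_{x_kz_j}\bigl(f(x_j)-f(z_j)\bigr)\\
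 &\le p_{ox_j}d_w(x_j,x_k)-\frac1{D_{x_k}}
\end{align*}
for both $j\ne k$. The other $21$ neighbors of $x_k$, which include $o$, contribute at
most $19/D_{x_k}$ to $-\Delta f(x_k)$. Adding these bounds gives $b_k\le17$.
\end{proof}

\subsection{The convex potential on the short edges}

We multiply the unnormalized solution by $e^{-t/4}$ and work with
\begin{equation}\label{eq:rescaled}
 \dot w_e=-\bigl(\kappa_e+\tfrac14\bigr)w_e.
\end{equation}
Its normalization is still \eqref{eq:normalized}. For a vertex $x$ that is not the
center of a wheel, let $D_x^0$ be the sum of $1/w_e$ over the short edges at $x$.
Following \cite{BaiHua}, define
\[
 \Phi(y):=\sum_x(d_x-2)\log D_x^0+\frac14\sum_{e\text{ short}}y_e,
\]
where the centers are omitted from the first sum and $d_x$ is the degree in $G_L$. At a
terminal $x$ we have $1/D_x^0-1/D_x=p_{xo}/D_x^0$. Hence, on $\Omega_A$, the short edges
evolve by
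\begin{equation}\label{eq:short}
 \dot y=-\nabla\Phi(y)-\cE,
 \qquad
 \cE_e:=\begin{cases}
 \dfrac{21\,p_{xo}}{w_eD_x^0},&e\text{ meets a terminal }x,\\[8pt]
 0,&\text{otherwise}.
 \end{cases}
\end{equation}
Notice that $\cE\ge0$, and that its sum over the short edges at a terminal $x$ is
\begin{equation}\label{eq:load}
 \sum_{e\ni x}\cE_e=\frac{21}{w_{xo}D_x}.
\end{equation}
Let $Z$ be the space of vectors on the short edges that are constant on each $E_i$,
and let $\Pi$ be the orthogonal projection onto $Z$.

\begin{lemma}\label{lem:potential}
The Hessian $\cL(y)=\nabla^2\Phi(y)$ is a symmetric weighted Laplacian that annihilates
$Z$. Moreover,
\[
 \nabla\Phi(0)=0,\qquad \nabla\Phi(y)=\nabla\Phi(y-\Pi y)\in Z^\perp.
\]
For each $A$ there is $\sigma_A>0$, independent of $L$, such that
\begin{equation}\label{eq:gap}
 \ip{\cL(y)\xi}\xi\ge\sigma_A\norm\xi^2
 \qquad(\norm y_\infty\le A,\ \xi\in Z^\perp).
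\end{equation}
\end{lemma}

\begin{proof}
Leaves contribute affine terms to $\Phi$, and vertices of degree two contribute
nothing. Differentiating the other terms, as in \cite{BaiHua}, gives
\begin{equation}\label{eq:hessian}
 \ip{\cL(y)\xi}\xi=\sum_{x}\sum_{\{e,f\}}
 \frac{d_x-2}{(D_x^0)^2w_ew_f}(\xi_e-\xi_f)^2,
\end{equation}
where $x$ runs over the core vertices and $\{e,f\}$ over the pairs of short edges at
$x$. This proves the first assertion.

At $y=0$, the pair $(d_x-2,D_x^0)$ equals $(21,84)$ at a terminal, $(16,64)$ at another
selected vertex, and $(8,32)$ at the remaining core vertices. The quotient is always
$\frac14$. Hence $\sum_{x\in e}(d_x-2)/D_x^0$ equals $\frac12$ on a core edge,
$\frac14$ on a rim edge, and $\frac14-\frac15$ on a leaf edge. In each case this is
$\omega_e/4$, so $\nabla\Phi(0)=0$. The other properties of $\nabla\Phi$ follow by
integrating the Hessian along segments.

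For $\norm y_\infty\le A$, the coefficients in \eqref{eq:hessian} have a positive lower
bound depending only on $A$. Fix $i$, and put
$S=\sum_{x\in H_i}\sum_{\{e,f\}}(\xi_e-\xi_f)^2$. Let $\bar\xi(x)$ be the mean of $\xi$
over the short edges at $x$. Then
\[
 \sum_{x\in H_i}\sum_{e\ni x}\bigl(\xi_e-\bar\xi(x)\bigr)^2\le S,
 \qquad
 \sum_{xz\in E(H_i)}\bigl(\bar\xi(x)-\bar\xi(z)\bigr)^2\le2S.
\]
By \eqref{eq:expander}, $\sum_x(\bar\xi(x)-a)^2\le2S/\lambda_0$ for some $a$. As the
degrees are bounded, $\sum_{e\in E_i}(\xi_e-a)^2\le CS$. If $\xi$ has mean zero on
$E_i$, the left-hand side is at least $\sum_{e\in E_i}\xi_e^2$. Summing over $i$ proves
\eqref{eq:gap}.
\end{proof}

\section{Reduction to the scales of the cores}\label{sec:reduction}

\subsection{Invariant graphs in arbitrary dimension}

The dimension of the space of metrics grows with $L$. We therefore need a slow manifold
theorem with constants that do not depend on the number of fast variables. We include
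the proof, which is the usual graph transform.

\begin{lemma}\label{lem:slow}
Given $n,r\ge1$ and $C_0,\sigma,\rho>0$, there are $\tau_0,C_1>0$ with the following
property. Let $B_\rho$ be the closed ball of radius $\rho$ about the origin of a
Euclidean space $\cH$ of any finite dimension. On $\R^n\times B_\rho$ consider a smooth
system
\begin{equation}\label{eq:slowfast}
 \dot u=\tau\cF(u,v),\qquad \dot v=\cG(u,v),
\end{equation}
where $0<\tau\le\tau_0$. Suppose that $\cF$, $\cG$, and their derivatives of order at
most $r+1$, viewed as multilinear maps, have norm at most $C_0$, and that
\begin{equation}\label{eq:dissipative}
 \ip{D_v\cG(u,v)\xi}\xi\le-\sigma\norm\xi^2\qquad(\xi\in\cH).
\end{equation}
Suppose also that $\norm{\cG(u,0)}\le\delta<\sigma\rho$ for all $u$.

Then $\R^n\times B_\rho$ is forward invariant. It contains an invariant graph
$v=\psi(u)$ with $\norm\psi_{C^0}\le\delta/\sigma$ and $\norm\psi_{C^r}\le C_1$. Every
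solution satisfies
\begin{equation}\label{eq:attraction}
 \norm{v(t)-\psi(u(t))}\le e^{-\sigma t/2}\norm{v(0)-\psi(u(0))},
\end{equation}
and there is a solution $(\bar u,\psi(\bar u))$ on the graph with
\begin{equation}\label{eq:phase}
 \norm{u(t)-\bar u(t)}\le C_1\tau e^{-\sigma t/2}\qquad(t\ge0).
\end{equation}
\end{lemma}

\begin{proof}
All constants in this proof depend only on $n,r,C_0,\sigma,\rho$, and derivatives of
norms are upper right derivatives. By \eqref{eq:dissipative},
$\frac d{dt}\norm v\le-\sigma\norm v+\delta$. This gives forward invariance, and it
shows that $\norm v\le\delta/\sigma$ along solutions starting at $v=0$.

A solution $(a,b)$ of the linearized equation satisfies
\[
 \norm{\dot a}\le\tau C_0(\norm a+\norm b),\qquad
 \frac d{dt}\norm b\le-\sigma\norm b+C_0\norm a.
\]
For small $\tau$, the cone $\norm b\le(2C_0/\sigma)\norm a$ is therefore forward
invariant. Hence, for the solutions starting on $\R^n\times\{0\}$, the map
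$u(0)\mapsto u(t)$ is a local diffeomorphism. It is at bounded distance from the
identity, so it is proper and is a diffeomorphism of $\R^n$. Thus the time-$t$ image of
$\R^n\times\{0\}$ is the graph of a smooth map $\psi_t$, with
$\norm{\psi_t}\le\delta/\sigma$, $\norm{D\psi_t}\le2C_0/\sigma$, and
\begin{equation}\label{eq:transport}
 \partial_t\psi_t+\tau D\psi_t\,\cF(u,\psi_t)=\cG(u,\psi_t).
\end{equation}

Let $2\le m\le r+1$, and suppose that the derivatives of $\psi_t$ of order less than
$m$ are uniformly bounded. Put
$S_m^2=\sum_{|\alpha|=m}\norm{\partial_u^\alpha\psi_t}^2$. Applying
$\partial_u^\alpha$ to \eqref{eq:transport}, we find along the solutions on the moving
graph that
\[
 \frac d{dt}\partial_u^\alpha\psi_t
 =D_v\cG\,\partial_u^\alpha\psi_t+O(\tau S_m)+O(1).
\]
For small $\tau$ this gives $\dot S_m\le-\frac\sigma2S_m+O(1)$. Since $S_m=0$
initially, induction bounds all derivatives of $\psi_t$ up to order $r+1$.

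For any solution and any $s\ge0$, put $\xi(t)=v(t)-\psi_{s+t}(u(t))$. By
\eqref{eq:transport},
\[
 \dot\xi=\cG(u,v)-\cG(u,\psi_{s+t})
 -\tau D\psi_{s+t}\bigl(\cF(u,v)-\cF(u,\psi_{s+t})\bigr).
\]
For small $\tau$ it follows that
\begin{equation}\label{eq:xi}
 \norm{\xi(t)}\le e^{-\sigma t/2}\norm{\xi(0)}.
\end{equation}
Taking $s=0$ and solutions that start on the graph of $\psi_{t'}$, we obtain
$\norm{\psi_{t+t'}-\psi_t}_{C^0}\le\rho e^{-\sigma t/2}$. Hence $\psi_t$ converges
uniformly to a map $\psi$, which satisfies the stated bounds by the Arzel\`a--Ascoli
theorem. Letting $s\to\infty$ in \eqref{eq:xi} gives \eqref{eq:attraction}, and with it
the invariance of the graph.

Finally, let $\phi_t$ be the flow of $\tau\cF(\cdot,\psi(\cdot))$. For small $\tau$,
this field has Lipschitz constant at most $\sigma/4$. By \eqref{eq:attraction},
\[
 \norm{\frac d{ds}\phi_{t-s}(u(s))}\le C\tau e^{\sigma(s-t)/4}e^{-\sigma s/2}
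 \qquad(s\ge t).
\]
Thus $\bar u(t)=\lim_{s\to\infty}\phi_{t-s}(u(s))$ exists, is an orbit of $\phi$, and
satisfies \eqref{eq:phase}.
\end{proof}

\subsection{Slow and fast variables}

Let $\cH=Z^\perp\oplus\R^{3Q}$. Every metric on $G_L$ is proportional to exactly one
metric of the form
\begin{equation}\label{eq:coordinates}
 w_e=\omega_eR_i(u)e^{\eta_e}\quad(e\in E_i),
 \qquad
 w_k=Ls_k,\quad s_k=s_k^*\bigl(\ell(R(u))\bigr)e^{\zeta_k},
\end{equation}
with $u\in\R^n$ and $v=(\eta,\zeta)\in\cH$. Here $\zeta$ has three entries for each
wheel. If $\bar y_i$ is the mean of $y$ over $E_i$, then $u_i=\bar y_i-\bar y_0$ and
$\eta=y-\Pi y$. Thus $(u,v)$ are smooth global coordinates on the metrics of total
length one.

\begin{proposition}\label{prop:slowfast}
Suppose that the scheme is admissible on a closed ball $K$, and put $\tau=1/(32LN)$.
There are $\rho,\sigma>0$ such that, for all large $L$, the metrics in
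$K\times B_\rho$ are strict and \eqref{eq:normalized} takes the form
\eqref{eq:slowfast} there, with the following properties.
\begin{enumerate}[(i)]
\item The maps $\cF,\cG$ are smooth. They and their derivatives of each fixed order
are bounded independently of $L$.
\item Uniformly on $K$, one has $\cF(u,0)\to\widehat F(u)$ and $\norm{\cG(u,0)}\to0$.
\item The inequality \eqref{eq:dissipative} holds.
\end{enumerate}
\end{proposition}

\begin{proof}
By scale invariance we may compute with \eqref{eq:rescaled} at the metric
\eqref{eq:coordinates}. Consider the inequalities
\[
 s_k<\min_j\widehat\ell_j,\qquad
 \widehat\ell_{jk}<\min\{s_j+s_k,\ \widehat\ell_j+\widehat\ell_k\},\qquad
 p_{x_kz}<\tfrac14<p_{ox_j},
\]
where $z$ is a rim neighbor of $x_k$. At $v=0$ they hold with a margin independent of
$u\in K$ and of large $L$. This follows from \eqref{eq:arcs},
Lemma~\ref{lem:spoke}(i), and $p_{x_kz}\le1/84$. For $\norm v\le\rho$, each length
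differs from its value at $v=0$ by a factor between $e^{-\rho}$ and $e^\rho$. The
inequalities thus persist, with a margin, for some small fixed $\rho$. The metric then
lies in $\Omega_A$ for a fixed $A$, and Proposition~\ref{prop:curvature} applies with
$b_k=17$.

Since $\nabla\Phi\in Z^\perp$, averaging \eqref{eq:short} over $E_i$ gives
$\dot{\bar y}_i=-|E_i|^{-1}\sum_{e\in E_i}\cE_e$. We obtain $\dot u=\tau\cF$, where
\begin{equation}\label{eq:F}
 \cF_i=\frac{32N}{|E_0|}\sum_{e\in E_0}L\cE_e
       -\frac{32N}{|E_i|}\sum_{e\in E_i}L\cE_e,
\end{equation}
and
\begin{align}
 \dot\eta&=-\nabla\Phi(\eta)-(I-\Pi)\cE,\label{eq:eta}\\
 \dot\zeta_k&=\frac{\Theta_k(s,\widehat\ell)}{s_k}+\frac{17}{Ls_kD_{x_k}}
   -\dot{\bar y}_0-\tau D_u\bigl(\log s_k^*(\ell(R(u)))\bigr)\cF.\label{eq:zeta}
\end{align}
The function $\Theta$ is smooth here, because $\widehat\ell_{jk}<s_j+s_k$.

To prove (i), we examine the three kinds of terms. First, $L\cE$ has boundedly many
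nonzero entries. Each of them, like $1/D_{x_k}$, is a fixed smooth function of $u$, of
$1/L\in[0,1]$, and of boundedly many entries of $v$. By \eqref{eq:sizes}, this bounds
$\cF$ and its derivatives. It also shows that all terms after the first one on the
right of \eqref{eq:eta} and \eqref{eq:zeta} are $O(L^{-1})$, together with their
derivatives.

Second, each entry of $\nabla\Phi(\eta)$ has bounded partial derivatives and depends on
boundedly many entries of $\eta$, and each entry of $\eta$ occurs boundedly often.
Hence
\[
 \norm{D^m\nabla\Phi(\eta)[\xi^1,\ldots,\xi^m]}
 \le C_m\norm{\xi^1}\prod_{j=2}^m\norm{\xi^j}_\infty
 \le C_m\prod_{j=1}^m\norm{\xi^j}.
\]
Since $\nabla\Phi(0)=0$, the vector $\nabla\Phi(\eta)$ is bounded as well.

Third, $\widehat\ell_k$ is $L^{-1}$ times a sum of $O(L)$ terms $R_i(u)e^{\eta_e}$. All
its derivatives are bounded, and the Cauchy--Schwarz inequality gives
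\begin{equation}\label{eq:cross}
 \norm{D_\eta\widehat\ell_k}=O(L^{-1/2}).
\end{equation}
This proves (i).

At $v=0$, a terminal $x_k$ of color $i$ has $D_{x_k}=84/R_i+O(L^{-1})$. By
\eqref{eq:load},
\[
 \sum_{e\in E_i}L\cE_e=\tfrac14J_i(u)+O(L^{-1}).
\]
The factors in \eqref{eq:F} tend to $4/\mu$ and $4$, so $\cF(u,0)\to\widehat F(u)$.
Moreover, $\nabla\Phi(0)=0$, $\Theta(s^*(\ell),\ell)=0$, and \eqref{eq:arcs} give
$\norm{\cG(u,0)}=O(L^{-1})$. This proves (ii).

By \eqref{eq:arcs} and \eqref{eq:cross}, the operator $D_v\cG(u,0)$ differs by
$O(L^{-1/2})$ from a block diagonal operator. Its blocks are $-\cL(0)|_{Z^\perp}$ and
one matrix $\mathcal A$ for each wheel. By \eqref{eq:gap} and
Lemma~\ref{lem:spoke}(ii), there is a fixed $\sigma>0$ with
$\ip{D_v\cG(u,0)\xi}\xi\le-2\sigma\norm\xi^2$ for large $L$. The bound on the second
derivatives of $\cG$ gives (iii) after $\rho$ is decreased, independently of $L$.
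\end{proof}

\section{Long-time behavior of the normalized weights}\label{sec:longtime}

\subsection{Initial metrics with bounded length ratios}

The uniform metric is far from the region of Proposition~\ref{prop:slowfast}, since
its spokes are too short by a factor of order $L$. We show that the flow reaches this
region before the slow variables have had time to move.

\begin{proposition}\label{prop:entry}
Let $\Lambda\ge1$ and $A_0=\log(5\Lambda)$, and suppose that the scheme is admissible
on a ball containing $[-2A_0,2A_0]^n$. Put $T=N^{1/4}$. For large $L$, every solution
starting in $\cM_\Lambda(G_L)$ exists and is strict on $[0,T]$. It satisfies
$\norm{u(0)}_\infty\le2A_0$, and
\[
 \norm{u(T)-u(0)}+\norm{v(T)}\longrightarrow0\qquad(L\to\infty)
\]
uniformly in the initial metric.
\end{proposition}

\begin{proof}
Rescale so that $1\le w_e(0)\le\Lambda$ for all $e$, and use \eqref{eq:rescaled}. Then
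$\norm{y(0)}_\infty\le A_0$, which gives the bound on $u(0)$. Put
\[
 A:=A_0+12Qe^{A_0}+1.
\]
For large $L$, the inequalities \eqref{eq:Omega} are strict at $t=0$. Let $[0,T']$ be
the largest subinterval of $[0,T]$ on which the solution stays in $\Omega_A$. We show
that the inequalities remain strict on $[0,T']$, which forces $T'=T$. On this interval,
\eqref{eq:spokecurvature} gives
\begin{equation}\label{eq:spokeflow}
 \dot w_k=\sum_{j=1}^3p_{ox_j}d_w(x_j,x_k)-\frac54w_k+\frac{b_k}{D_{x_k}},
 \qquad 0<\frac{b_k}{D_{x_k}}=O(1).
\end{equation}

\emph{Differences of spokes.} Let $\gamma$ be a rim path from $x_j$ to $x_k$. Its
length is comparable to $L$. A rim edge $e$ joins a core vertex $x$ to a vertex of
degree two, so $-\kappa_e=(d_x-2)/(w_eD_x)\ge2c_1$ for a constant $c_1>0$ depending on
$A$. Hence $\frac d{dt}w(\gamma)\ge(2c_1-\frac14)w(\gamma)$. By \eqref{eq:spokeflow}
and the triangle inequality,
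\[
 \frac d{dt}(w_j-w_k)\le w(\gamma)-\frac54(w_j-w_k)+O(1).
\]
Whenever the quotient $a=(w_j-w_k)/w(\gamma)$ is nonnegative, it therefore satisfies
\[
 \dot a\le1-(1+2c_1)a+O(L^{-1}).
\]
Since $a(0)=O(L^{-1})$, we obtain $a\le1/(1+c_1)$ for large $L$. With
$c_2=c_1/(1+c_1)$, this reads
\begin{equation}\label{eq:margin}
 w_j-w_k\le(1-c_2)w(\gamma).
\end{equation}
The third inequality in \eqref{eq:Omega} is thus strict.

\emph{Lengths of spokes.} The distances in \eqref{eq:spokeflow} are $O(L)$, and so
$w_k=O(L)$. Choose $c_3>0$ such that $2c_3L\le c_2w(\gamma)$ on $\Omega_A$ for all rim
paths between distinct terminals. Suppose that the shortest spoke of a wheel has length
$w_k\le c_3L$. Then \eqref{eq:margin} and \eqref{eq:distance} give
$d_w(x_j,x_k)=w_j+w_k$ for both $j\ne k$. The calculation \eqref{eq:growth} now yields
$\dot w_k\ge w_k/12$. Hence every spoke satisfies
\begin{equation}\label{eq:spokebounds}
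 \min\{e^{t/12},c_3L\}\le w_k(t)\le CL,
\end{equation}
and the second condition in \eqref{eq:Omega} holds strictly.

\emph{Short edges.} Since $\nabla\Phi(0)=0$, equation \eqref{eq:short} can be written
as
\[
 \dot y=-B(t)y-\cE(t),\qquad B(t):=\int_0^1\cL\bigl(\lambda y(t)\bigr)\,d\lambda .
\]
The matrix $B(t)$ is a symmetric weighted Laplacian that annihilates $Z$ and satisfies
\eqref{eq:gap}. The propagator $U(t,t')$ of $\dot\xi=-B(t)\xi$ is therefore a
stochastic matrix. It fixes $Z$ pointwise, and it maps $Z^\perp$ into itself with norm
at most $e^{-\sigma_A(t-t')}$. We have
\begin{equation}\label{eq:duhamel}
 y(t)=U(t,0)y(0)-I(t),\qquad I(t):=\int_0^tU(t,t')\cE(t')\,dt'.
\end{equation}
As $\cE\ge0$, it follows that $y_e(t)\le A_0$ for all short edges. Thus
$D_x\ge84e^{-A_0}$ at each of the $3Q$ terminals. By \eqref{eq:load} and
\eqref{eq:spokebounds},
\[
 \norm{\cE(t)}\le\norm{\cE(t)}_1\le Qe^{A_0}e^{-t/12}+O(L^{-1}),
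 \qquad
 \norm{\Pi\cE(t)}\le\frac{\norm{\cE(t)}_1}{\min_i|E_i|^{1/2}}=O(N^{-1/2}).
\]
Splitting $\cE$ along $Z^\perp\oplus Z$ and using $t\le N^{1/4}$, we get
\begin{equation}\label{eq:integral}
 \norm{I(t)}\le Qe^{A_0}\int_0^te^{-\sigma_A(t-t')}e^{-t'/12}\,dt'
 +O(L^{-1})+O(N^{-1/4}).
\end{equation}
The integral is at most $12$. Hence $\norm{y(t)}_\infty\le A-1+o(1)$, and the first
inequality in \eqref{eq:Omega} is strict. We conclude that $T'=T$.

\emph{Relaxation.} For $T/2\le t\le T$, the right-hand side of \eqref{eq:integral} is
$o(1)$, and
\[
 \norm{U(t,0)y(0)-\Pi y(0)}\le e^{-\sigma_AT/2}A_0|E|^{1/2}=o(1),
\]
because $|E|=O(N)$. Thus $\norm{y(t)-\Pi y(0)}=o(1)$ on $[T/2,T]$. This proves the
assertions about $u$ and $\eta$. It also shows that, in each wheel and on this
interval,
\[
 \widehat\ell(t)=\ell^0+o(1),\qquad \ell^0:=e^{\bar y_0(0)}\ell\bigl(R(u(0))\bigr).
\]
The triple $\ell^0$ lies in a fixed compact set of balanced triples. By
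\eqref{eq:distance}, \eqref{eq:spokeflow}, and \eqref{eq:spokebounds}, the vector
$s=(w_1,w_2,w_3)/L$ stays in a fixed compact subset of $(0,\infty)^3$ on $[T/2,T]$ and
satisfies $\dot s=\Theta(s,\ell^0)+o(1)$ there.

Suppose that $\norm{s(T)-s^*(\ell^0)}$ stays bounded away from zero along some sequence
of initial metrics with $L\to\infty$. After passing to a subsequence, $\ell^0$
converges, and $s(T+\cdot)$ converges locally uniformly on $(-\infty,0]$ to a solution
of \eqref{eq:spoke} other than the equilibrium $s^*$. This contradicts
Lemma~\ref{lem:spoke}(iii). Since $s^*$ is homogeneous of degree one, we obtain
$\zeta(T)\to0$ uniformly.
\end{proof}

\subsection{Realization of vector fields}

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:universal}]
Embed $M$ in some $\R^n$, and put $A_0=\log(5\Lambda)$ and $a=2\sqrt nA_0+2$. Write
$\cT_b=\{u\in\R^n:\dist(u,M)\le b\}$. After a translation and a dilation, we may assume
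that $0\in M$ and that the nearest point projection $\pi$ onto $M$ is smooth near
$\cT_a$. Choose a smooth vector field $F$ on $\R^n$ with
\[
 F(u)=X(\pi u)-\beta(u-\pi u)\qquad(u\in\cT_a).
\]
Since $X(\pi u)$ is orthogonal to $u-\pi u$, the distance to $M$ decays exactly like
$e^{-\beta t}$ along the flow of $F$ in $\cT_a$. The flow on $M$ does not depend on
$\beta$. We fix $\beta$ so large that $M$ is $(r+1)$-normally hyperbolic and
attracting.

We use the persistence theorem for such manifolds \cite{Fenichel71},
\cite[Theorem~4.1]{HPS} in the following form. There is a neighborhood $W$ of $M$ such
that each field $\widetilde F$ sufficiently close to $F$ in $C^{r+1}(\cT_a)$ has an
invariant manifold $j(M)$. Here $j$ is a $C^{r+1}$ embedding that tends to the inclusion
in $C^{r+1}$ as $\widetilde F\to F$. The linearized flow contracts the normal bundle of
$j(M)$ exponentially, and each forward orbit contained in $W$ is exponentially
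asymptotic to an orbit in $j(M)$.

For $\widetilde F$ close to $F$, the distance to $M$ still decreases at a definite rate
on $\cT_a\setminus\cT_b$, where $0<b<1$ is fixed with $\cT_b\subset W$. Consequently,
there is a neighborhood $\mathcal O$ of $F$ in $C^{r+1}(\cT_a)$ such that the following
holds for every $\widetilde F\in\mathcal O$. The set $\cT_a$ is forward invariant, every
orbit in it is exponentially asymptotic to an orbit in $j(M)\subset\cT_b$, and
$Y=j^*\widetilde F$ satisfies $\norm{Y-X}_{C^r}<\varepsilon$.

Let $K$ be a closed ball about the origin containing $\cT_{a+2}$. By
Proposition~\ref{prop:density}, there is a scheme, admissible on $K$, whose drift
$\widehat F$ belongs to the interior of $\mathcal O$. Consider its graphs $G_L$ and the
system of Proposition~\ref{prop:slowfast}. Choose a smooth, compactly supported map
$\chi:\R^n\to K$ equal to the identity on $\cT_{a+1}$. Replacing $\cF(u,v)$ and
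$\cG(u,v)$ by $\cF(\chi(u),v)$ and $\cG(\chi(u),v)$ gives a system on
$\R^n\times B_\rho$. It agrees with \eqref{eq:normalized} when $u\in\cT_{a+1}$.

For large $L$, Lemma~\ref{lem:slow} applies to this system with $r+2$ in place of $r$
and with $\delta\to0$. It yields maps $\psi_L$ that are bounded in $C^{r+2}$ and tend
to zero uniformly. The fields
\[
 \widetilde F_L(u):=\cF\bigl(\chi(u),\psi_L(u)\bigr)
\]
are then bounded in $C^{r+2}(\R^n)$ and converge uniformly to $\widehat F\circ\chi$.
Hence $\widetilde F_L\to\widehat F$ in $C^{r+1}(\cT_a)$, and
$\widetilde F_L\in\mathcal O$ for large $L$. Let $j$ and $Y$ correspond to
$\widetilde F_L$. Define $\iota(q)$ to be the normalized metric with coordinates
\[
 (u,v)=\bigl(j(q),\psi_L(j(q))\bigr).
\]
Then (i) holds with $\tau=1/(32LN)$.

Let $\cU_0$ be the open set given by $\dist(u,M)<a-1$ and $\norm v<\rho$. It contains
$\iota(M)$. Consider a solution of the modified system starting in $\cU_0$. For large
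$L$, the orbit $\bar u$ in \eqref{eq:phase} satisfies $\norm{u(t)-\bar u(t)}\le1$. It
starts in $\cT_a$ and hence stays there, so $u(t)\in\cT_{a+1}$ for all $t\ge0$. Our
solution is therefore a solution of \eqref{eq:normalized}, and it stays in the compact
set $K\times B_\rho$ of strict metrics. By \eqref{eq:attraction}, \eqref{eq:phase}, and
the choice of $\mathcal O$, it is exponentially asymptotic to a solution in $\iota(M)$.

Let $\cU$ be the set of initial metrics whose solutions reach $\cU_0$ while remaining
strict. It is open by continuous dependence. A metric in $\cM_\Lambda(G_L)$ has
$\dist(u,M)\le\norm u\le a-2$, so Proposition~\ref{prop:entry} gives
$\cM_\Lambda(G_L)\subset\cU$ for large $L$. This proves (ii).

On $\iota(M)$ we have $\norm v=o(1)$. Hence $\kappa_e+\frac14$ equals
$(\nabla\Phi(\eta)+\cE)_e=o(1)$ on a short edge, and it equals
$-\Theta_k(s,\widehat\ell)/s_k+O(L^{-1})=o(1)$ on a spoke. This proves (iii) for large
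$L$.

Finally, consider an equilibrium or a periodic orbit in $\iota(M)$. The derivative of
the time-one map, respectively the period map, preserves the tangent spaces of
$\iota(M)$ and of the graph of $\psi_L$. It is therefore block triangular with three
diagonal blocks. The first comes from $Y$. The second acts on the normal space of
$j(M)$ in $\R^n$ and has spectral radius less than one. The third has spectral radius
less than one by \eqref{eq:attraction}. This proves (iv). We take $G=G_L$, with $L$ so
large that all of the above holds and the girth is at least $g$.
\end{proof}

\begin{remark}
For core edges $e\in E_i$ and $f\in E_0$, we have $\log(w_e/w_f)=u_i+o(1)$ on
$\iota(M)$. Since $M\subset\R^n$ may be dilated at will, the oscillation of the length
ratios can be made arbitrarily large, although the curvature is almost constant.
\end{remark}

\subsection{Consequences and the remaining problem}

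\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:breather}]
Apply Theorem~\ref{thm:universal} to a nowhere vanishing vector field on the circle,
with $\varepsilon$ so small that $Y$ has no zero. Then $\iota(M)$ is the orbit of a
breather $w^\circ$. It is asymptotically stable by (iv), and (ii) gives the stated
asymptotics. In particular, $w(t)$ does not converge. If $\kappa(w(t))$ converged, then
$\kappa(w^\circ(t))$ would be independent of $t$. Each function
$\log(w^\circ_e/w^\circ_f)$ would then be affine and periodic, and $w^\circ$ would be
constant.
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Corollary~\ref{cor:chaos}]
For (a), let $X$ generate the geodesic flow on the unit tangent bundle of a closed
hyperbolic surface. Every field that is $C^1$-close to $X$ generates an Anosov flow
that is orbit equivalent to the flow of $X$ \cite{Anosov}. Such a flow is transitive,
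has infinitely many periodic orbits, and has positive topological entropy. Now apply
parts (i) and (ii) of Theorem~\ref{thm:universal}.

For (b), choose a vector field on the two-sphere with $m$ hyperbolic sinks and $m$
hyperbolic attracting periodic orbits. These persist under $C^1$-small perturbations,
and part (iv) of Theorem~\ref{thm:universal} applies.
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Corollary~\ref{cor:discrete}]
The basin of the orbit of $w^\circ$ is open in $\cM(G)$ and contains no Einstein
metric. Choose a compact subset $\mathcal K$ of the basin that contains both
$\cM_\Lambda(G)$ and a neighborhood of the orbit. By asymptotic stability, there is a
time $T>0$ at which the flow maps $\mathcal K$ into its interior.

On compact subsets of $\cM(G)$, the normalized iteration differs by $O(h^2)$ from an
Euler step for the locally Lipschitz equation \eqref{eq:normalized}. For small $h$, its
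first $\lfloor T/h\rfloor$ steps from $\mathcal K$ therefore remain strict and end in
$\mathcal K$. Thus all iterates are strict, and infinitely many of them lie in
$\mathcal K$. A limit would be a fixed point of the iteration in $\mathcal K$, hence an
Einstein metric, which is impossible.
\end{proof}

The graphs constructed here are very large, and the proof uses the inverse-weight
kernel in an essential way, both in \eqref{eq:sstar} and at the vertices of degree two.
It does not address the following questions.

\begin{problem}
Are there breathers on planar graphs, or on graphs of maximum degree three? Does the
realization of vector fields in Theorem~\ref{thm:universal} extend to transition
probabilities proportional to $w_e^a$ for every exponent $a\ne0$?
\end{problem}

\end{document}
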